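# Lower bounds on magnetic double-well tunneling at every field strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a double well of depth $\lambda^2$ in a constant magnetic field $b\lambda$. Fefferman, Shapiro and Weinstein proved that if $b$ is small in terms of $\varepsilon$, then the eigenvalue splitting and the hopping coefficient exceed $\exp(-\lambda^{1+\varepsilon})$ outside a set of couplings of density zero. We remove the smallness assumption and improve the rate. For every $b>0$ we prove the lower bound $\exp(-\lambda^{1+C_0b})$ outside a set of finite measure. For all $b$ outside a set of Hausdorff dimension zero we prove the lower bound $\exp(-C\lambda\log\log\lambda)$ outside a set of density zero. For every large $\lambda$ we obtain the optimal rate $\exp(-C\lambda)$ for most $b$.

## 1. Introduction

### Setting

On $L^2(\mathbb R^2)$ let $P=-i\nabla$, $A_0(x)=\frac12(-x_2,x_1)$ and $H_B=(P-BA_0)^2$. Write $x\wedge y=x_1y_2-x_2y_1$ and $D_r=\{|x|<r\}$. Inner products are conjugate-linear in the first argument. We assume:

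**(V)** The function $v:\mathbb R^2\to[-1,0]$ is measurable and vanishes outside $D_a$. As $x\to0$, $1+v(x)=q(x)+o(|x|^2)$ for a positive definite quadratic form $q$. For each $r>0$, $\inf_{|x|\ge r}(1+v)>0$.

Fix $d\in\mathbb R^2$ with $|d|\ge a$, and set
$$V_d(x)=v(x+d)+v(x-d),\qquad (\mathsf T_Bf)(x)=e^{iB\,d\wedge x}f(x-2d).$$
The *splitting* $\Delta(\lambda,b)$ is the difference between the two lowest eigenvalues of $H_{b\lambda}+\lambda^2V_d$. The *hopping coefficient* is
$$\rho(\lambda,b)=\lambda^2\langle\varphi,v\,\mathsf T_{b\lambda}\varphi\rangle ,$$
where $\varphi$ is the normalized ground state of $H_{b\lambda}+\lambda^2v$. This ground state is simple for large $\lambda$ (Proposition 5). These are the quantities studied in [1]. We bound both at once through
$$\Theta(\lambda,b)=\min\{1,\ \Delta(\lambda,b),\ |\rho(\lambda,b)|\}.$$

### Previous results

Exponential lower bounds are classical for $b=0$ [4, 5]. They are also known for weak fields under analyticity and geometric hypotheses [6], and for radial wells [7, 8, 9].

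For general wells as $\lambda\to\infty$, the best result we know of is due to Fefferman, Shapiro and Weinstein [1, Theorem 1.1]. They assume in addition that $v\in C^3$ and that $|d|/a$ is large. For each $\varepsilon>0$ they find $b_\varepsilon>0$ such that, for $0<b<b_\varepsilon$:

- $\Delta,|\rho|\ge\exp(-\lambda^{1+\varepsilon})$ outside a set of $\lambda$ of density zero;
- the averages of $-\log\Delta$ and $-\log|\rho|$ over $[R,2R]$ are at most $CR^{1+\varepsilon}$;
- the large zeros $\lambda_j$ satisfy $\sum\lambda_j^{-1-\varepsilon}<\infty$.

They ask whether the rate $e^{-C\lambda}$ can be reached (their Question 1), and whether $b$ can be large (Question 3). On the second question, they note that they cannot exclude values of $b$ for which $\rho$ vanishes for all large $\lambda$.

Two papers from 2026 complement this result. Buck, Fefferman, Gómez-Serrano, Hayat, Shapiro and Weinstein [2] construct a fixed inversion-symmetric double well whose splitting vanishes along an asymptotically equally spaced sequence of couplings. Fefferman, Kwon, Shapiro and Weinstein [3] prove lower bounds in a different limit, $|d|\to\infty$ at fixed $\lambda$, again for small $b$.

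### New results

Assume (V) and $|d|\ge a$. All constants may depend on $v$ and $d$.

**Theorem A (every field strength).** *There is $C_0=C_0(v,d)$ with the following property. For every $b>0$, put $p=1+C_0b$. Then there are $\Lambda$ and $C$, depending on $b$, such that:*

1. *$\Theta(\lambda,b)\ge\exp(-\lambda^p)$ for all $\lambda\ge\Lambda$ outside a set of finite Lebesgue measure.*
2. *$\frac1R\int_R^{2R}-\log\Theta(\lambda,b)\,d\lambda\le CR^p$ for $R\ge\Lambda$.*
3. *The zeros $\lambda_j\ge\Lambda$ of $\Theta(\cdot,b)$ are isolated, and $\sum\lambda_j^{-p}<\infty$.*

For each fixed $b<\varepsilon/C_0$ this gives the three conclusions of [1], under weaker hypotheses and with a smaller exceptional set. It also answers Question 3 of [1].

**Theorem B (the exponential rate).**

1. *For each compact interval $I\subset(0,\infty)$ there are $c,C,\Lambda>0$ such that, for every $\lambda\ge\Lambda$ and $T>0$,*
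$$\big|\{b\in I:\ \Theta(\lambda,b)<e^{-T\lambda}\}\big|\le Ce^{-cT}.$$
2. *There is a set $\mathcal N\subset(0,\infty)$ of Hausdorff dimension zero such that, for each $b\in(0,\infty)\setminus\mathcal N$, the following hold with $C=C(b)$.*
   - *(a) $\Theta(\lambda,b)\ge\exp(-C\lambda\log\log\lambda)$ for all large $\lambda$ outside a set on which $\int d\lambda/\lambda<\infty$. Such a set has density zero.*
   - *(b) For large $R$, both the average of $-\log\Theta(\cdot,b)$ over $[R,2R]$ and the number of zeros of $\Theta(\cdot,b)$ there are at most $CR\log\log R$.*
   - *(c) The upper density of $\{\lambda:\Theta(\lambda,b)\ge e^{-T\lambda}\}$ tends to $1$ as $T\to\infty$.*

Thus for $b\notin\mathcal N$, however large, the conclusions of [1] hold for all $\varepsilon>0$ simultaneously. A rate linear in $\lambda$ is optimal, since standard Agmon estimates give $\Theta\le e^{-c\lambda}$. Theorem B answers Question 1 of [1] only in part: we do not know whether $\mathcal N$ can be taken empty, or whether the factor $\log\log\lambda$ is needed.

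The statements about $\Delta$ hold, with the same proofs, for the inversion-symmetric potential $v(x+d)+v(d-x)$. In that case [2] shows that exceptional couplings cannot be avoided.

The next theorem excludes identical vanishing. It needs no hypothesis on the minimum of the potential.

**Theorem C (no permanent degeneracy).** *Let $V:\mathbb R^2\to[-1,0]$ be measurable, compactly supported and not almost everywhere zero. Let $b>0$ and $d\in\mathbb R^2$. For all but countably many $\lambda>0$, every eigenvalue of $H_{b\lambda}+\lambda^2V$ that is not a Landau level is simple, and its eigenfunction satisfies $\langle\varphi,V\mathsf T_{b\lambda}\varphi\rangle\ne0$.*

### Methods and credit

From [1] we take the strategy of continuing analytically to a sector in $\lambda$, and the idea of drawing a lower bound from $b=0$. Our continuation uses exterior complex scaling, a method of Aguilar–Combes, Simon and Hunziker, in place of the parametrix of [1].

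Theorem C is proved by following a hypothetical degeneracy down to $\lambda\to0$. An eigenvalue branch might meet Landau levels on the way. We handle this with a subharmonicity argument in the spirit of Hartogs and Vesentini. The analysis near $\lambda=0$ uses the link between Landau clusters and orthogonal polynomials, as in [10].

## 2. Two lemmas on subharmonic functions

For $0<\alpha\le1$, call a probability measure $\sigma$ on $\mathbb C$ *$\alpha$-regular* if every disc of radius $r$ has measure at most $C_\sigma r^\alpha$. Normalized length on a segment is $1$-regular. Recall that for holomorphic $F$ the Riesz measure of $\log|F|$ counts the zeros of $F$.

**Lemma 1.** *Let $O\subset\mathbb C$ be a domain and $\mathcal E\subset O$ compact. There are $c,C>0$, depending only on $O$ and $\mathcal E$, with the following property. Let $u\le0$ be subharmonic on $O$, with $\sup_{\mathcal E}u\ge-M$ for some $M>0$. Then the Riesz mass of $u$ on $\mathcal E$ is at most $CM$, and for every $\alpha$-regular $\sigma$ on $\mathcal E$,*
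$$\int e^{-c\alpha u/M}\,d\sigma\le C'(O,\mathcal E,\sigma,\alpha).$$

*Proof.* We may take $M=1$. A sequence of nonpositive subharmonic functions on a domain either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [11, Theorem 4.1.9]. Hence the functions under consideration form a bounded set in $L^1_{\rm loc}(O)$.

Fix an open set $O'$ with $\mathcal E\subset O'\Subset O$. The restriction $\mu$ of the Riesz measure to $O'$ then has mass $m\le C$. On $O'$,
$$u(z)=h(z)+\int\log|z-\zeta|\,d\mu(\zeta).$$
Here $h$ is harmonic and uniformly bounded in $L^1(O')$, hence uniformly bounded on $\mathcal E$. If $m=0$ we are done. Otherwise take $c=1/(2C)$. Jensen's inequality gives, on $\mathcal E$,
$$e^{-c\alpha u(z)}\le C''\int|z-\zeta|^{-c\alpha m}\,\frac{d\mu(\zeta)}m .$$
Since $c\alpha m\le\alpha/2$, the $\sigma$-integral of the right side is uniformly bounded. ∎

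In particular, a subharmonic function on a domain that equals $-\infty$ on a segment is identically $-\infty$.

**Lemma 2.** *Let $K\ge1$. Let $u\le0$ be subharmonic on $\{|\arg z|<\pi/(2K)\}$, with $u\not\equiv-\infty$. Then there are $c,C>0$ such that, for large $R$, the Riesz mass of $u$ on $[R/2,2R]$ is at most $CR^K$, and*
$$\int_{R/2}^{2R}e^{-cu(x)/R^K}dx\le CR .$$

*Proof.* The function $\Psi_R(z)=(z^K-R^K)/(z^K+R^K)$ maps the sector conformally onto the unit disc. Let $-M_R$ be the supremum of $u$ on $\{|\Psi_R|\le\frac12\}$. By the maximum principle,
$$u\le M_R\,\frac{\log|\Psi_R|}{\log2}\quad\text{where }|\Psi_R|\ge\tfrac12 .$$
Fix $z_0$ with $u(z_0)>-\infty$. As $R\to\infty$ we have $\log|\Psi_R(z_0)|\sim-2R^{-K}\operatorname{Re}z_0^K$, so $M_R\le CR^K$. Now apply Lemma 1 to $u(R\,\cdot)$ with $\mathcal E=\{|\Psi_1|\le\frac12\}\cup[\frac12,2]$. ∎

## 3. Proof of Theorem C

Put $B=b\lambda$ and write the energy as $E=B(1-2\nu)$. Then
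$$(2k+1)B-E=2B(\nu+k),$$
so the $k$-th Landau level corresponds to $\nu=-k$. Let $\mathcal Y=\mathbb C\setminus\{0,-1,-2,\dots\}$.

Call a pair $(\lambda,\nu)\in(0,\infty)\times\mathcal Y$ *bad* if $E$ is an eigenvalue of $H_B+\lambda^2V$ that is either multiple or has an eigenfunction with $\langle\varphi,V\mathsf T_B\varphi\rangle=0$. We show that the set of bad pairs is countable.

### 3.1 Weak coupling

**Lemma 3.** *For all integers $k,n\ge0$ there is $\lambda_0>0$ such that no bad pair satisfies $\lambda<\lambda_0$ and $\lambda^n\le|\nu+k|\le\frac12$.*

*Proof.* Suppose there is a sequence of such pairs with $\lambda\to0$. We pass to subsequences freely.

Put $\beta=B/2$. In polar coordinates $(r,\vartheta)$ let $h_m=r^{|m|}e^{im\vartheta}$. The index $m$ always ranges over integers $m\ge-k$. With $\ell=k+\min(m,0)$, the standard orthonormal basis of the $k$-th Landau level is $c_m\beta^{(|m|+1)/2}h_{m,\beta}$, where
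$$h_{m,\beta}=h_m\,\frac{L_\ell^{|m|}(\beta r^2)}{L_\ell^{|m|}(0)}\,e^{-\beta r^2/2},\qquad c_m^2=\frac{(\ell+|m|)!}{\pi\,\ell!\,(|m|!)^2}.$$
The Laguerre bound [12, 18.14.8] says that $|h_{m,\beta}|\le r^{|m|}$. Also $h_{m,\beta}\to h_m$ locally uniformly, the $c_m$ are bounded, and
$$\frac{c_j^2}{c_{-j}^2}=\frac{(k+j)!\,(k-j)!}{(k!)^2}>1\qquad(1\le j\le k).\tag{3.1}$$

Write $(f,g)=\int|V|\bar fg$. The $h_m$ are linearly independent for this product, because a nonzero polynomial vanishes only on a null set. An eigenfunction satisfies $\varphi=\lambda^2(H_B-E)^{-1}|V|\varphi$. So the product is definite on the eigenspace, and we may normalize $(\varphi,\varphi)=1$.

The other Landau levels are at distance at least $B$ from $E$. Therefore
$$\varphi=\sum_m a_m(h_{m,\beta},\varphi)\,h_{m,\beta}+O_{L^2}(\lambda/b),\qquad a_m=\frac{\lambda^2c_m^2\beta^{|m|}}{4(\nu+k)} .$$
Since $|a_m|\le C\lambda^{2-n}\beta^{|m|}$, the terms with $|m|>n$ sum to $O(\lambda^3)$ on each compact set. By linear independence, the remaining coefficients $a_m(h_{m,\beta},\varphi)$ are bounded. We may assume that they converge to numbers $\alpha_m$. Then
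$$\varphi\to\psi=\sum_{|m|\le n}\alpha_mh_m\ \text{ in }L^2_{\rm loc},\qquad(\psi,\psi)=1 .$$

We may also assume $a_m\to a_m^*\in[-\infty,\infty]$ for $|m|\le n$. Let $j\ge0$ be the least index for which $a_j^*$ is finite. It exists because $a_n\to0$. Then:

- for $|m|>j$ we have $a^*_m=0$, so $\alpha_m=0$;
- for $|m|<j$ we have $|a_m^*|=\infty$, so $(h_m,\psi)=0$;
- for $|m|=j$ we have
$$\alpha_m=a_m^*\,(h_m,\psi).\tag{3.2}$$

Let $\mathcal P_j=\operatorname{span}\{h_m:|m|\le j\}$ and $\mathcal P_{-1}=\{0\}$. We have shown that $\psi\in\mathcal P_j\ominus\mathcal P_{j-1}$.

Each $h_m$ is a power of $x_1+ix_2$ or of $x_1-ix_2$, so $\psi(\cdot-2d)-\psi\in\mathcal P_{j-1}$. Hence
$$-\langle\varphi,V\mathsf T_B\varphi\rangle\to(\psi,\psi(\cdot-2d))=1 .$$
Since the pairs are bad, the eigenvalues must eventually be multiple.

Apply the argument to two eigenfunctions that are orthonormal for $(\cdot,\cdot)$. We obtain two orthonormal elements of $\mathcal P_j\ominus\mathcal P_{j-1}$. This forces $1\le j\le k$, and by linearity (3.2) holds on all of this two-dimensional space.

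Let $\psi_\pm$ be the projections of $h_{\pm j}$ onto that space. Since $j\le k$, the space $\mathcal P_{j-1}$ is invariant under complex conjugation, so $\psi_-=\overline{\psi_+}$. Applying (3.2) to $\psi_\pm$ gives
$$a_j^*(\psi_+,\psi_+)=1=a_{-j}^*(\psi_-,\psi_-).$$
Thus $a_j^*=a_{-j}^*\ne0$. But $a_j/a_{-j}=c_j^2/c_{-j}^2$, which contradicts (3.1). ∎

### 3.2 An analytic set containing the bad pairs

For $\nu\in\mathcal Y$, the resolvent $G=(H_B-E)^{-1}$ has kernel
$$G(x,y)=\frac1{4\pi}\,e^{-\frac{iB}2x\wedge y-\frac s2}\,\Gamma(\nu)U(\nu,1,s),\qquad s=\tfrac B2|x-y|^2 ,$$
where $U$ is Tricomi's function. See [13, Lemma 5.1]; the formula extends from $\operatorname{Re}\nu>0$ to $\mathcal Y$ by analyticity. By the series [12, 13.2.9],
$$\Gamma(\nu)U(\nu,1,s)=g_1(\nu,s)\log s+g_2(\nu,s),$$
with $g_1,g_2$ holomorphic on $\mathcal Y\times\mathbb C$.

Put $\lambda=e^t$, so that $\log s=t+\log(b|x-y|^2/2)$. Since $V$ has compact support, the operators
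$$\mathcal K(t,\nu)=\lambda^2|V|^{1/2}G|V|^{1/2},\qquad\mathcal L(t,\nu)=\lambda^2|V|^{1/2}\mathsf T_BG|V|^{1/2}$$
extend to holomorphic Hilbert–Schmidt-valued functions on $\mathbb C\times\mathcal Y$. For $\nu$ in a compact subset of $\mathcal Y$, the kernel formula gives
$$\|\mathcal K(t,\nu)\|\le Ce^{2\operatorname{Re}t}(1+|t|)\qquad(\operatorname{Re}t\le0).\tag{3.3}$$
Using the regularized determinant, define
$$\mathcal D(t,\nu,z)=\det\nolimits_2(1-\mathcal K-z\mathcal L),\qquad S=\{(t,\nu):\mathcal D=\partial_z\mathcal D=0\text{ at }z=0\}.$$

*For real $t$, the point $(t,\nu)$ lies in $S$ exactly when $(e^t,\nu)$ is bad.* Indeed, the map $\varphi\mapsto f=|V|^{1/2}\varphi$ identifies the eigenspace at $E$ with $\ker(1-\mathcal K)$, and
$$\langle f,\mathcal Lf\rangle=-\langle\varphi,V\mathsf T_B\varphi\rangle .$$
Suppose this kernel has dimension $n\ge1$. Then $\nu$ is real and $\mathcal K$ is self-adjoint. For small $z$, exactly $n$ eigenvalues of $\mathcal K+z\mathcal L$ lie near $1$, and they are $1+O(z)$. So $\mathcal D=O(z^n)$. If $n=1$, the eigenvalue is $1+z\langle f,\mathcal Lf\rangle/\|f\|^2+O(z^2)$. In that case $\partial_z\mathcal D|_{z=0}$ is a nonzero multiple of $\langle f,\mathcal Lf\rangle$. This proves the assertion.

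In particular, $S$ is a proper analytic subset of the connected surface $\mathbb C\times\mathcal Y$. Let $Z$ be its set of non-isolated points. Then $Z$ is closed in $\mathbb C\times\mathcal Y$, and $S\setminus Z$ is countable. Near each of its points, $Z$ is the zero set of one holomorphic function, the greatest common divisor of the two defining germs.

It remains to show that $Z$ has no point with $t$ real.

### 3.3 Propagation in the coupling

**Lemma 4.** *Let $O\subset\mathbb C$ be a domain such that, for each $t\in O$, the operator $1-\mathcal K(t,\nu)$ is invertible for some $\nu$. Let $\phi$ be harmonic on an open set $\mathcal Y'\subset\mathcal Y$. Assume that*
$$\{(t,\nu)\in Z:\ t\in\mathcal E,\ \nu\in\mathcal Y',\ \phi(\nu)\ge-M\}$$
*is compact for every compact $\mathcal E\subset O$ and every real $M$. Then*
$$u(t)=\sup\{\phi(\nu):\nu\in\mathcal Y',\ (t,\nu)\in Z\},\qquad\sup\emptyset=-\infty,$$
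*is subharmonic on $O$ or identically $-\infty$. The supremum is attained when it is finite.*

*Proof.* Compactness gives $u<\infty$, attainment, and upper semicontinuity.

Suppose $u(t_0)=\phi(\nu_0)$ with $(t_0,\nu_0)\in Z$. Since $\mathcal D(t_0,\cdot,0)\not\equiv0$, the point $\nu_0$ is isolated in its fibre. By Weierstrass preparation, $Z$ is given near $(t_0,\nu_0)$ by the roots $\nu_1(t),\dots,\nu_n(t)$ of a monic polynomial with holomorphic coefficients. Here $n\ge1$ and all $\nu_i(t_0)=\nu_0$.

Locally $\phi$ is the real part of a holomorphic function, so $\frac1n\sum_i\phi(\nu_i(t))$ is harmonic. This function is at most $u$ and equals $u$ at $t_0$. The sub-mean-value inequality on small circles about $t_0$ follows. ∎

**Step 1: $Z$ has no point with $t$ real and $t<\log b$.**

Fix $k\ge0$, and let $O'$ be the open set of $t$ for which $1-\mathcal K(t,\nu)$ is invertible on the whole circle $|\nu+k|=\frac12$. On that circle, for real $t$, we have $\|\mathcal K\|\le\lambda^2/B=\lambda/b$. So $O'$ contains $(-\infty,\log b)$. Let $O$ be the component of $O'$ containing this half-line.

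For $\operatorname{Re}z>0$ put $\gamma(z)=-z-\log(1+z)-C_k$, with $C_k>0$. Then
$$e^{2\operatorname{Re}\gamma}(1+|\gamma|)\le e^{-2C_k}\,\frac{1+C_k+2|z|}{|1+z|^{2}}\le e^{-2C_k}(3+C_k).$$
By (3.3), $\gamma$ maps the right half-plane into $O$ if $C_k$ is large.

Apply Lemma 4 with $\mathcal Y'=\{0<|\nu+k|<\frac12\}$ and $\phi=\log|\nu+k|$. The compactness hypothesis holds because $Z$ avoids the outer circle over $O$. We obtain a function $u_k\le0$.

Suppose $u_k\not\equiv-\infty$. Since $\gamma$ is an open map, $u_k\circ\gamma\not\equiv-\infty$. Lemma 2 with $K=1$ then gives an integer $n\ge0$ and real numbers $x_i\to+\infty$ such that
$$u_k(\gamma(x_i))\ge-nx_i\ge n\gamma(x_i).$$
So there are bad pairs with $\lambda_i=e^{\gamma(x_i)}\to0$ and $\lambda_i^n\le|\nu_i+k|<\frac12$. This contradicts Lemma 3. Hence $u_k\equiv-\infty$ for every $k$.

For $\lambda<b$, every eigenvalue lies within $\lambda^2<B$ of a Landau level, so $|\nu+k|<\frac12$ for some $k$. Step 1 follows.

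**Step 2: $Z$ has no point with $t$ real.**

By self-adjointness, $1-\mathcal K(t,i)$ is invertible for real $t$. It is therefore invertible on a domain $O\supset\mathbb R$. On $\mathcal Y'=\mathcal Y\setminus\{i\}$ take the harmonic function
$$\phi(\nu)=\sum_{k\ge0}2^{-k-1}\log|\nu+k|-2\log|\nu-i| .$$
It tends to $-\infty$ at each point $-k$ and at infinity. Hence $\{\phi\ge-M\}\cup\{i\}$ is a compact subset of $\mathcal Y$. Since $Z$ avoids $O\times\{i\}$, Lemma 4 applies.

By Step 1, the resulting function $u$ equals $-\infty$ on a half-line. So $u\equiv-\infty$, and $Z$ has no point over $O$. This proves Theorem C. ∎

## 4. Holomorphic continuation for every $b$

We treat two cases together:

- the single well: $V=v$, $\mathcal W=\{0\}$, $N=1$, $F=\rho$;
- the double well: $V=V_d$, $\mathcal W=\{\pm d\}$, $N=2$, $F=\Delta^2$.

Put $W=1+V$ and $R_0=2|d|+a$. Then $W=1$ outside $D_{R_0}$, and by (V),
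$$W(w+y)=q(y)+o(|y|^2)\quad(w\in\mathcal W),\qquad W\ge c\min\{1,\operatorname{dist}(\cdot,\mathcal W)^2\}.\tag{4.1}$$

Choose a real $g\in C_c^\infty(D_{R_0})$ such that $A=A_0+\nabla g$ equals $A_0(x-w)$ near each $w\in\mathcal W$. For $N=1$ take $g=0$. This change of gauge does not affect $F$.

By (4.1) there is a constant $\Gamma_0$, valid in both cases, such that
$$|A|\le\Gamma_0\sqrt W\ \text{ on }D_{10R_0},\qquad|A_0|\le\Gamma_0\sqrt q\ \text{ on }\mathbb R^2 .$$
Define $\theta(b)\in(0,\pi/2)$ by
$$\cot\theta(b)=128\,\Gamma_0b .$$

We also need a truncated model. For $R>R_0$, let $A^R$ be $A$ multiplied by a real, smooth, compactly supported function equal to $1$ on $D_{R+1}$. Define $F_R$ like $F$, but from the operator $(P-b\lambda A^R)^2+\lambda^2V$, keeping the same $\mathsf T_{b\lambda}$.

**Proposition 5.**

*(a) For each $b_0>0$ there are $\delta,\Lambda_0,C>0$ such that $F$ extends holomorphically to*
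$$\{|\lambda|>\Lambda_0,\ |\arg\lambda|<\theta(b_0)\}\times\{|b-b_0|<\delta\},$$
*and $|F|\le C|\lambda|^2e^{a|d||b\lambda|}$ there.*

*(b) For each $R>R_0$ there are $\delta,\Lambda_0,C>0$ such that, for real $\lambda>\Lambda_0$, the function $F_R(\lambda,\cdot)$ extends holomorphically to $|b|<\delta$ with the same bound.*

*For real parameters in either range, the $N$ lowest eigenvalues are $-\lambda^2+O(\lambda)$. They lie at distance at least $c\lambda$ from the rest of the spectrum.*

*Proof.* We prove (a), and give the changes for (b) at the end. Put $\theta_0=\theta(b_0)$, $B=b\lambda$, and, for real parameters,
$$\mathsf K=\lambda^{-1}\big((P-BA)^2+\lambda^2W\big).$$
We first work on
$$\Omega_\Lambda=\{\Lambda/2<|\lambda|<2\Lambda,\ |\arg\lambda|<\theta_0\}\times\{|b-b_0|<\delta\}.$$
The constants below, including $\delta$, do not depend on the large number $\Lambda$.

**Step 1: the deformation.** Choose a smooth function $\chi(r)$ with $\chi=0$ for $r\le R_0$, $\chi=1$ for $r\ge10R_0$, and $0\le r\chi'\le\frac12$. Set
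$$B_0=b_0\Lambda,\quad\tau=\tfrac12\log(B/B_0),\quad\omega=e^{-2\tau\chi},\quad\kappa=1-\tau r\chi',\quad\mathcal A=B\omega A .$$
Let $M$ be the matrix that multiplies the radial component of a vector by $\kappa^{-2}$ and fixes the tangential component. Define
$$Q=(P-\mathcal A)\cdot M(P-\mathcal A)+\kappa^{-1}(\kappa^{-1})'\partial_r+\lambda^2\omega W .$$
For $r\ge10R_0$ we have $M=1$, and $\mathcal A=B_0A_0$ is real and independent of $(\lambda,b)$. Let $\mathcal X$ be the form domain of $H_{B_0}$. Then $Q:\mathcal X\to\mathcal X^*$ is bounded and holomorphic on $\Omega_\Lambda$.

For real parameters, $\Phi(x)=e^{-\tau\chi}x$ is a diffeomorphism. It is the identity on $D_{R_0}$ and a dilation near infinity. The map $\mathsf Su=u\circ\Phi$ sends the form domain of $\mathsf K$ onto $\mathcal X$.

Outside $D_{R_0}$, in polar coordinates $(\varrho,\vartheta)$,
$$(P-BA)^2=-\varrho^{-2}(\varrho\partial_\varrho)^2+\varrho^{-2}\big(-i\partial_\vartheta-\tfrac12B\varrho^2\big)^2 .$$
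Substituting $\varrho^2=\omega r^2$ and $\varrho\partial_\varrho=\kappa^{-1}r\partial_r$ gives
$$\lambda^{-1}Q-\mu\omega=\omega\,\mathsf S(\mathsf K-\mu)\mathsf S^{-1}\qquad(\lambda,b\text{ real},\ \mu\in\mathbb C).\tag{4.2}$$

**Step 2: coercivity.** Let $\theta=\arg\lambda$. We claim that, for $\delta$ small and $\Lambda$ large,
$$\operatorname{Re}\,e^{-i\theta}\langle u,Qu\rangle\ge c\big(\|(P-\operatorname{Re}\mathcal A)u\|^2+|\lambda|^2\|\sqrt Wu\|^2\big).\tag{4.3}$$
Put $\xi=(P-\operatorname{Re}\mathcal A)u$, $\eta=(\operatorname{Im}\mathcal A)u$, $X=|\xi|$ and $Y=|\lambda|\sqrt W|u|$. The integrand of $\langle u,Qu\rangle$ is
$$(\bar\xi-i\bar\eta)\cdot M(\xi-i\eta)+\lambda^2\omega W|u|^2+\kappa^{-1}(\kappa^{-1})'\,\bar u\,\partial_ru .$$

First let $b=b_0$ and $\theta\ge0$; the case $\theta<0$ is symmetric. Then $|\operatorname{Re}\tau|\le\frac12\log2$ and $\operatorname{Im}\tau=\theta/2$. So $\operatorname{Re}\kappa\ge\frac12$, $|\kappa|\le2$ and $-\theta/4\le\operatorname{Im}\kappa\le0$. Consequently
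$$\tfrac14\le|\kappa^{-2}|\le4,\quad\arg\kappa^{-2}\in[0,\theta],\qquad\tfrac12\le|\omega|\le2,\quad\arg\omega\in[-\theta,0].$$
The arguments of $e^{-i\theta}$, $e^{-i\theta}\kappa^{-2}$ and $e^{-i\theta}\lambda^2\omega$ all lie in $[-\theta,\theta]$. Hence
$$\operatorname{Re}\,e^{-i\theta}\big(\bar\xi\cdot M\xi+\lambda^2\omega W|u|^2\big)\ge\tfrac14\cos\theta_0\,(X^2+Y^2).$$

Since $\operatorname{Im}\mathcal A$ vanishes outside $D_{10R_0}$,
$$|\eta|\le2b_0\Gamma_0\sin\theta_0\,Y=\tfrac1{64}\cos\theta_0\,Y .$$
The terms containing $\eta$ are therefore bounded in modulus by
$$4(2X|\eta|+|\eta|^2)\le\tfrac18\cos\theta_0\,(X^2+Y^2).$$
The first-order term is supported where $W=1$ and $\mathcal A$ is tangential. So it is $O(|\lambda|^{-1})XY$. This proves (4.3) for $b=b_0$.

Moving $b$ by at most $\delta$ changes $\kappa$, $\omega$ and $B\omega/|\lambda|$ by $O(\delta)$, and $\operatorname{Im}\mathcal A$ still vanishes outside $D_{10R_0}$. The bounds above change by $O(\delta)(X^2+Y^2)$. This proves (4.3) in general.

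Let $\mu$ lie in a fixed bounded set and let $\Lambda$ be large. By (4.3), $e^{-i\theta}(Q-\lambda\mu\omega)$ becomes coercive on $\mathcal X$ after adding $|\lambda|^2\mathbf 1_{D_{R_0}}$. That term is compact from $\mathcal X$ to $\mathcal X^*$. So $\lambda^{-1}Q-\mu\omega$ is Fredholm of index zero.

**Step 3: the oscillator.** Let $\Sigma=\{U\in H^1:|y|U\in L^2\}$ and
$$L(\zeta)=\zeta^{-1}(P-b_0\zeta A_0)^2+\zeta q:\ \Sigma\to\Sigma^* .$$
Define $\theta_1\in(\theta_0,\pi/2)$ by $\cot\theta_1=64\Gamma_0b_0$. The computation of Step 2, with $M=\omega=1$ and $W=q$, shows that $L(\zeta)$ is coercive for $|\arg\zeta|<\theta_1$.

The space $\Sigma$ embeds compactly in $L^2$. Fix $\mu$. By the analytic Fredholm theorem, the set of $\zeta$ for which $L(\zeta)-\mu$ has a nontrivial kernel is either discrete or the whole sector. Real dilations of $y$ show that this set is invariant under $\zeta\mapsto s\zeta$ for $s>0$. So it is empty or the whole sector. Thus all $L(\zeta)$ have the same eigenvalues as $L(1)$.

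The operator $L(1)$ has a positive definite quadratic symbol. By symplectic diagonalization it is unitarily equivalent to a sum of two one-dimensional harmonic oscillators. So its lowest eigenvalue is simple. Let $\mathcal C$ be the circle centred at that eigenvalue, with radius half the gap to the next one.

**Step 4: localization.** Take sequences $\Lambda\to\infty$ and $(\lambda,b)\in\Omega_\Lambda$ with $b\to b_0$ and $\arg\lambda\to\theta_*$, and let $\mu\to\mu_*$. Suppose that $u\in\mathcal X$ satisfies
$$\|u\|=1,\qquad\|(\lambda^{-1}Q-\mu\omega)u\|\to0 .$$
By (4.3),
$$\|\sqrt Wu\|^2\le C/|\lambda|,\qquad\|\nabla u\|^2_{L^2(D_{R_0})}\le C|\lambda| .$$
By (4.1), for each fixed $s$, the mass of $u$ at distance more than $s|\lambda|^{-1/2}$ from $\mathcal W$ is eventually at most $C/s^2$.

For each $w\in\mathcal W$, the rescaled functions $|\lambda|^{-1/2}u(w+|\lambda|^{-1/2}y)$ therefore converge along a subsequence, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limits $U_w$ lie in $\Sigma$, and $\sum_w\|U_w\|^2=1$. Testing the equation against rescaled $C_c^\infty$ functions and using (4.1) gives
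$$L(e^{i\theta_*})U_w=\mu_*U_w .$$
By Step 3, $\mu_*$ is an eigenvalue of $L(1)$. In particular $\mu_*\notin\mathcal C$.

Arguing by contradiction and using the index-zero property, we conclude the following. For $\delta$ small and $\Lambda$ large, the operator
$$\mathcal R(\mu)=(\lambda^{-1}Q-\mu\omega)^{-1}\omega$$
exists for all $\mu\in\mathcal C$ and $(\lambda,b)\in\Omega_\Lambda$. It is holomorphic in $(\lambda,b)$ and uniformly bounded on $L^2$.

Now let $\lambda\to\infty$ and $b\to b_0$ be real. Rescaled $C_c^\infty$ trial functions show that the upper limit of the $j$-th min–max value of $\mathsf K$ is at most the $j$-th eigenvalue of $L(1)^{\oplus N}$. These min–max values are eigenvalues, since the essential spectrum of $\mathsf K$ lies in $[\lambda,\infty)$.

The compactness argument just given applies to orthonormal eigenfunctions of $\mathsf K$. No mass is lost, so the limits are orthonormal eigenfunctions of $L(1)^{\oplus N}$. This gives the matching lower limit. Hence, for $\delta$ small and $\Lambda$ large, $\mathcal C$ encloses exactly the $N$ lowest eigenvalues of $\mathsf K$. The last assertion of the proposition follows too.

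**Step 5: traces.** For $j=0,1$ put
$$\Pi_j=-\frac1{2\pi i}\oint_{\mathcal C}\mu^j\mathcal R(\mu)\,d\mu .$$
These operators are holomorphic and uniformly bounded on $\Omega_\Lambda$. For real parameters, (4.2) shows that $\Pi_0^2=\Pi_0$, $\Pi_1=\Pi_1\Pi_0$ and $\operatorname{rank}\Pi_0=N$.

The two identities extend to $\Omega_\Lambda$ by analyticity, and a continuous family of projections has constant rank. So both operators have rank at most $N$ throughout, and they are holomorphic in trace norm.

For real parameters,
$$\Delta^2=\lambda^2\big(2\operatorname{tr}\Pi_1^2-(\operatorname{tr}\Pi_1)^2\big)\quad(N=2),\qquad\rho=\lambda^2\operatorname{tr}(v\mathsf T_B\Pi_0)\quad(N=1).$$
The second formula uses $\mathsf S^{-1}v\mathsf T_B\mathsf S=v\mathsf T_B$, which holds because $\Phi$ is the identity on $D_{R_0}$. The operator $v\mathsf T_B$ is entire in $B$, with norm at most $e^{a|d||B|}$.

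These formulas extend $F$ to $\Omega_\Lambda$ with the stated bound. The extensions for different $\Lambda$ agree at real points, hence on overlaps. This proves (a).

For (b), take $b_0=0$, $\lambda=\Lambda$, $M=\omega=\kappa=1$, $\mathcal A=b\lambda A^R$ and $\mathcal X=H^1$. We have $|A^R|\le C_R\sqrt W$ on all of $\mathbb R^2$. So $|\eta|\le C_R\delta Y$, and (4.3) holds for small $\delta$. Only the self-adjoint oscillator $L(1)$ occurs. Steps 4 and 5 are unchanged. ∎

### Proof of Theorem A

Fix $b>0$, and put $\theta=\theta(b)$ and $K=\pi/(2\theta)$. Since $\frac\pi2-\theta\le\frac\pi2\cos\theta$ and $\theta\ge\sin\theta$,
$$K\le1+\tfrac\pi2\cot\theta=1+64\pi\Gamma_0b .$$
Take $C_0=256\,\Gamma_0$, so that $K<p$.

Let $F$ be $\rho$ or $\Delta^2$. For large $\lambda$ the eigenvalues concerned are negative, so they are not Landau levels. Theorem C, applied to $v$ and to $V_d$, shows that $F(\cdot,b)$ does not vanish identically for large $\lambda$.

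By Proposition 5(a), for $C$ large the function
$$u(z)=\log|F(z+\Lambda_0,b)|-C\operatorname{Re}(z+\Lambda_0)$$
is subharmonic and nonpositive on $|\arg z|<\theta$. It is not identically $-\infty$. Apply Lemma 2 to it, and note that
$$\Theta^{-s}\le1+|\rho|^{-s}+(\Delta^2)^{-s}\qquad(s>0).\tag{4.4}$$
We find that, for large $R$, $\Theta(\cdot,b)$ has at most $CR^K$ zeros in $[R,2R]$, and
$$\frac1R\int_R^{2R}\Theta(\lambda,b)^{-c/R^K}d\lambda\le C .$$

By Chebyshev's inequality, the subset of $[R,2R]$ where $\Theta<e^{-\lambda^p}$ has measure at most $CR\exp(-cR^{p-K})$. Summing over dyadic $R$ gives part 1. Jensen's inequality gives part 2. Summing the zero counts over dyadic $R$ gives part 3. ∎

## 5. Proof of Theorem B

We now fix a large real $\lambda$ and use analyticity in $b$. Proposition 5(a) does not cover $b=0$, where positivity gives a lower bound. The truncated model carries that bound to a positive value of $b$.

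**Lemma 6.** *There is $S_0>0$ such that $|F(\lambda,0)|\ge e^{-S_0\lambda}$ for large $\lambda$.*

*Proof.* Let $H=P^2+\lambda^2V$, with lowest eigenvalue $E_0\ge-\lambda^2$. Put $J=e^{-(H-E_0)/\lambda}$ and $g_\lambda(x)=e^{-\lambda|x|^2/2}$. Since $V\le0$, the Feynman–Kac formula gives, for $\lambda\ge4\pi$,
$$J(x,y)\ge e^{-\lambda}\frac\lambda{4\pi}e^{-\lambda|x-y|^2/4}\ge e^{-\lambda}g_\lambda(x)g_\lambda(y).\tag{5.1}$$

Let $\psi$ be a real unit vector with $\langle\psi,H\psi\rangle\le-\lambda^2/2$. Then $\int|V|\psi^2\ge\frac12$ and $\|\nabla\psi\|\le\lambda$. Ladyzhenskaya's inequality gives $\int\psi^4\le C\lambda^2$. By Hölder's inequality,
$$\tfrac12\le\Big(\int|V||\psi|\Big)^{2/3}\Big(\int\psi^4\Big)^{1/3}.$$
Hence
$$\int|V||\psi|\ge c/\lambda,\qquad\langle g_\lambda,|\psi|\rangle\ge e^{-C\lambda}.\tag{5.2}$$

For the single well, take $\psi=\varphi>0$. By (5.1) and (5.2), $\varphi=J\varphi\ge e^{-C\lambda}$ on $D_{R_0}$. Using (5.2) again,
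$$|\rho|=\lambda^2\int|v(x)|\varphi(x)\varphi(x-2d)\,dx\ge e^{-C'\lambda}.$$

For the double well, take $\psi$ in the span of the two lowest eigenfunctions, with $\psi\perp g_\lambda$. By (5.1), the operator $J'=J-e^{-\lambda}|g_\lambda\rangle\langle g_\lambda|$ has a nonnegative kernel. Therefore
$$e^{-\Delta/\lambda}\le\langle\psi,J\psi\rangle=\langle\psi,J'\psi\rangle\le\langle|\psi|,J'|\psi|\rangle\le1-e^{-\lambda}\langle g_\lambda,|\psi|\rangle^2 .$$
With (5.2) this gives $\Delta\ge e^{-C'\lambda}$. ∎

**Lemma 7.** *Fix $R>R_0$, and let $\delta$ be as in Proposition 5(b). For large $\lambda$, uniformly for $b$ in a compact subset of $(0,\delta)$,*
$$|F(\lambda,b)-F_R(\lambda,b)|\le C\lambda^4e^{-\lambda(R-R_0)/2}.$$

*Proof.* Let $H,H'$ be the full and truncated Hamiltonians, in either order, with vector potentials built from $A$ and $A^R$. They agree on $D_{R+1}$. For bounded real Lipschitz $f$ and $u$ in the domain of $H$, we have the identity of quadratic forms
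$$\langle fu,Hfu\rangle=\operatorname{Re}\langle f^2u,Hu\rangle+\||\nabla f|u\|^2 .\tag{5.3}$$

Let $\psi$ be one of the first $N$ normalized eigenfunctions of $H$. Its eigenvalue $E$ lies in $[-\lambda^2,-\lambda^2/2]$. Following Agmon, take $f=e^\phi$ with $\phi=\frac\lambda2\min\{(|x|-R_0)_+,R-R_0\}$. Then (5.3) gives
$$\int(\lambda^2V-E-|\nabla\phi|^2)e^{2\phi}|\psi|^2\le0 .$$
The factor in parentheses is at least $\lambda^2/4$ outside $D_{R_0}$, and at least $-\lambda^2/2$ inside. Hence
$$\int_{|x|>R}|\psi|^2\le2\epsilon,\qquad\epsilon=e^{-\lambda(R-R_0)}.$$

Next let $f$ be a fixed cutoff equal to $1$ on $D_R$ and supported in $D_{R+1}$. Let $u$ be a unit vector in the span of the first $N$ eigenfunctions of $H$. By (5.3),
$$\|fu\|^2=1+O(\epsilon),\qquad\langle fu,H'fu\rangle=\langle u,Hu\rangle+O(\lambda^2\epsilon).$$
By min–max, and by exchanging $H$ and $H'$, their first $N$ eigenvalues differ by $O(\lambda^2\epsilon)$. This proves the lemma for $F=\Delta^2$.

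For $N=1$, the spectral gap of $H'$ is at least $1$. So the last display also shows that the two ground states, with suitable phases, differ by $O(\lambda\sqrt\epsilon)$ in $L^2$. The hopping coefficients then differ by $O(\lambda^3\sqrt\epsilon)$. ∎

**Lemma 8.** *There are a compact interval $I_0\subset(0,\infty)$ and a constant $S_1$ such that $\max_{b\in I_0}|F(\lambda,b)|\ge e^{-S_1\lambda}$ for all large $\lambda$.*

*Proof.* Let $R>R_0$. By Proposition 5(b), we can choose $\delta_R>0$ so that, for large $\lambda$, $F_R(\lambda,\cdot)$ is holomorphic and bounded by $e^\lambda$ on $|b|<\delta_R$. Also $F_R(\lambda,0)=F(\lambda,0)$.

Apply Lemma 1 on the unit disc to
$$u(z)=\log|F_R(\lambda,\delta_Rz)|-\lambda .$$
Take $\mathcal E=[0,\frac12]$, and let $\sigma$ be normalized length on $[\frac14,\frac12]$. By Lemma 6 we may take $M=(S_0+1)\lambda$. We obtain $b_\lambda\in[\delta_R/4,\delta_R/2]$ with
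$$|F_R(\lambda,b_\lambda)|\ge e^{-C_*(S_0+1)\lambda}.$$
The constant $C_*$ is absolute, so this exponent does not depend on $R$.

Now fix $R$ with $(R-R_0)/2>C_*(S_0+1)$. By Lemma 7, $|F(\lambda,b_\lambda)|\ge\frac12e^{-C_*(S_0+1)\lambda}$ for large $\lambda$. ∎

**Proof of part 1.** Enlarge $I$ so that it contains the intervals $I_0$ for both choices of $F$. Cover $I$ by finitely many of the discs from Proposition 5(a), with centres in $I$. The extensions agree on overlaps. So, for large real $\lambda$, $F(\lambda,\cdot)$ is holomorphic and bounded by $e^{C\lambda}$ on a domain $O\supset I$ that does not depend on $\lambda$.

By Lemma 8, Lemma 1 applies to $\log|F(\lambda,\cdot)|-C\lambda$ with $\mathcal E=I$ and $M=(C+S_1)\lambda$. Using (4.4), we obtain $c>0$ and $\Lambda\ge3$ such that, for every $\alpha$-regular $\sigma$ on $I$,
$$\sup_{\lambda\ge\Lambda}\int\Theta(\lambda,b)^{-c\alpha/\lambda}\,d\sigma(b)<\infty .\tag{5.4}$$
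Taking $\sigma$ to be normalized length and applying Chebyshev's inequality proves part 1.

**Proof of part 2.** A countable union of sets of dimension zero has dimension zero. So it suffices to work in one interval $I$. Call $b\in I$ *good* if, for some rational $s>0$,
$$\int_\Lambda^\infty\Theta(\lambda,b)^{-s/\lambda}\frac{d\lambda}{\lambda\log^2\lambda}<\infty\quad\text{and}\quad\liminf_{n\to\infty}\frac1n\int_\Lambda^n\Theta(\lambda,b)^{-s/\lambda}d\lambda<\infty .\tag{5.5}$$
The remaining points of $I$ form a Borel set.

Suppose that this set had positive Hausdorff dimension. By Frostman's lemma [14, Theorem 8.8], it would carry an $\alpha$-regular probability measure $\sigma$ for some $\alpha>0$. Take a rational $s\in(0,c\alpha]$. Then (5.4), Tonelli's theorem and Fatou's lemma show that $\sigma$-almost every $b$ is good. This is a contradiction, so the set has dimension zero.

Now let $b$ be good.

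(a) Where $\Theta<\exp(-\frac2s\lambda\log\log\lambda)$, we have $\Theta^{-s/\lambda}>\log^2\lambda$. By the first condition in (5.5), $\int d\lambda/\lambda$ is finite over this set.

(b) The same condition and $\Theta\le1$ give
$$\frac1R\int_R^{2R}\Theta^{-s/(2R)}d\lambda\le C\log^2R .$$
Jensen's inequality yields the bound on the average. In particular, $|F(\cdot,b)|\ge\exp(-CR\log\log R)$ somewhere in $[R,2R]$.

By Proposition 5(a), $\log|F(Rz,b)|-CR$ is subharmonic and nonpositive on a fixed complex neighbourhood of $[1,2]$. Lemma 1 with $M=C'R\log\log R$ bounds the number of zeros.

(c) By the second condition in (5.5) and Chebyshev's inequality, the set $\{\lambda:\Theta<e^{-T\lambda}\}$ has lower density at most $Ce^{-sT}$. Its complement therefore has upper density at least $1-Ce^{-sT}$. ∎

## References

1. C. L. Fefferman, J. Shapiro, M. I. Weinstein, *Magnetic double-wells: lower bounds on tunneling*, with an appendix by T. Shpigel, arXiv:2511.13470.
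2. K. Buck, C. L. Fefferman, J. Gómez-Serrano, A. Hayat, J. Shapiro, M. I. Weinstein, *Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant*, arXiv:2609.21078.
3. C. L. Fefferman, S.-Y. Kwon, J. Shapiro, M. I. Weinstein, *Average lower bound on magnetic double-well tunneling with asymptotically large well separation*, arXiv:2610.26637.
4. B. Simon, *Semiclassical analysis of low lying eigenvalues II: tunneling*, Ann. of Math. 120 (1984), 89–118.
5. B. Helffer, J. Sjöstrand, *Multiple wells in the semiclassical limit I*, Comm. Partial Differential Equations 9 (1984), 337–408.
6. B. Helffer, J. Sjöstrand, *Effet tunnel pour l'équation de Schrödinger avec champ magnétique*, Ann. Scuola Norm. Sup. Pisa 14 (1987), 625–657.
7. C. L. Fefferman, J. Shapiro, M. I. Weinstein, *Lower bound on quantum tunneling for strong magnetic fields*, SIAM J. Math. Anal. 54 (2022), 1105–1130.
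8. B. Helffer, A. Kachmar, *Quantum tunneling in deep potential wells and strong magnetic field revisited*, Pure Appl. Anal. 6 (2024), 319–352.
9. L. Morin, *Tunneling effect between radial electric wells in a homogeneous magnetic field*, Lett. Math. Phys. 114 (2024), article 29.
10. N. Filonov, A. Pushnitski, *Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains*, Comm. Math. Phys. 264 (2006), 759–772.
11. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
12. *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.
13. E. Korotyaev, A. Pushnitski, *A trace formula and high-energy spectral asymptotics for the perturbed Landau Hamiltonian*, J. Funct. Anal. 217 (2004), 221–248.
14. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
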